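\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{exam}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A characterization of tame refinement monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara and Pardo proved that primely generated conical refinement monoids are direct limits of finitely generated refinement monoids. We characterize all such direct limits by three independent first-order conditions.
\end{abstract}

\maketitle

\section*{Introduction}

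Refinement monoids occur as monoids of projective modules over von Neumann regular rings, as monoids of projections of $C^*$-algebras of real rank zero, and as monoids of equidecomposability types. Following Ara and Goodearl \cite{AG}, a refinement monoid is called \emph{tame} if it is a direct limit of finitely generated refinement monoids, and \emph{wild} otherwise. Much of the progress on the realization problem for regular rings has taken place inside the tame class: finitely generated conical refinement monoids were realized in \cite{ABP2}, and a larger family of countable primely generated monoids was realized recently in \cite{ABCPV}.

\medskip

Tameness has been established for several classes, by quite different methods. Grillet \cite{Gri} and Effros, Handelman and Shen \cite{EHS} dealt with unperforated cancellative conical refinement monoids, Pudl\'ak \cite{Pud} with distributive semilattices, and Pardo and Wehrung \cite[Theorem 4.4]{PW} with regular conical refinement monoids. Ara and Pardo \cite[Theorem 0.1]{AP} described the primely generated conical refinement monoids by means of $I$-systems, and showed that all of them are tame. In the opposite direction, Ara and Goodearl used work of Brookfield \cite{Bro} to obtain a list of necessary conditions. They characterized tameness among stably finite conical refinement monoids \cite[Theorem 2.14]{AG}, and pointed out that an intrinsic characterization was lacking in general.

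\medskip

The purpose of this paper is to give one. For elements of a commutative monoid $M$, write $x\le y$ if $y=x+z$ for some $z\in M$, and write $x\ll c$ if $x+c\le c$. Consider the following conditions, for $a,b,c\in M$ and $n\ge 1$:
\begin{enumerate}
\item[(T1)] If $na\le nb$, then $a\le b$.
\item[(T2)] If $a+c\le b+c$, then $a\le b+x$ for some $x\ll c$.
\item[(T3)] If $2a\le a+b$, then $a\le b+e$ for some $e\le a$ with $2e=e$.
\end{enumerate}
Condition (T1) is unperforation. Condition (T2) is the pseudo-cancellation property of Wehrung \cite{Weh}, which has its origin in Tarski's cardinal algebras \cite{Tar}. Both were known to hold in tame monoids \cite[Theorem 2.3, Remark 2.15]{AG}. Condition (T3) says that idempotents account for every failure of the implication $2a\le a+b\Rightarrow a\le b$. Our main result is the following.

\begin{theor}\label{thm:main}
$\mbox{ }$
\begin{enumerate}
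\item A refinement monoid is tame if and only if it satisfies {\rm (T1)}, {\rm (T2)} and {\rm (T3)}.
\item The tame conical refinement monoids are exactly the direct limits of monoids given by finitely many generators and by relations of the form $p=p+x$, where $p$ is a generator.
\item None of the three conditions follows from the other two, even for countable conical refinement monoids.
\end{enumerate}
\end{theor}

No assumption on cardinality or on prime elements is made, and in part (1) the monoid need not be conical. The tameness theorems of Ara--Pardo and Pardo--Wehrung are special cases, and neither is used in the proof. The theorem of Grillet and Effros--Handelman--Shen is the cancellative case, and we do use it. It follows from Theorem \ref{thm:main} that tameness is a first-order property, that it is preserved by arbitrary direct products, and that a refinement monoid is tame as soon as its antisymmetrization is. We do not address the realization of tame monoids by regular rings.

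\medskip

Necessity of the conditions is shown in Section \ref{sect:conditions}, and the monoids appearing in Theorem \ref{thm:main}(2) are studied in Section \ref{sect:absorption}. The proof of sufficiency has two stages. In Section \ref{sect:reduction} we use (T1) and (T2) to reduce arbitrary relations to relations of the form $c=c+x$. In Section \ref{sect:tameness} we use (T2) and (T3) to arrange that $c$ is a single generator. The main difficulty lies in this second stage: splitting a generator to simplify one relation destroys the simple form of the others, and the obvious procedure need not terminate. Lemma \ref{lem:splitting} overcomes this. Section \ref{sect:consequences} contains the applications and the examples proving Theorem \ref{thm:main}(3).

\section{The three conditions}\label{sect:conditions}

In this section we fix notation, derive two consequences of (T2), and check that tame monoids satisfy (T1)--(T3).

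All monoids are commutative. A monoid is \emph{conical} if $x+y=0$ implies $x=y=0$. It is a \emph{refinement monoid} if whenever $a_1+a_2=b_1+b_2$ there are elements $z_{ij}$ with $a_i=z_{i1}+z_{i2}$ and $b_j=z_{1j}+z_{2j}$. The same then holds for longer sums. In particular we have \emph{Riesz decomposition}: if $x\le y_1+\dots+y_n$, then $x=x_1+\dots+x_n$ with $x_i\le y_i$. We write $x\equiv y$ if $x\le y\le x$, and we call $\ol M=M/{\equiv}$ the \emph{antisymmetrization} of $M$.

An \emph{order-ideal} is a submonoid $J$ such that $x\le y\in J$ implies $x\in J$. In a refinement monoid $M$, a sum of order-ideals is an order-ideal. The quotient $M/J$ is defined by the congruence $\equiv_J$, where $x\equiv_J y$ means that $x+s=y+t$ for some $s,t\in J$. It is a conical refinement monoid (see \cite[\S 1.1]{AG}).

An element $p$ is \emph{prime} if $p\le a+b$ implies $p\le a$ or $p\le b$, and $M$ is \emph{primely generated} if each element is a sum of primes. Here invertible elements count as primes; this yields the same class of monoids as the convention of \cite{AP}. We need two results of Brookfield.

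\begin{theor}[{\cite[Corollaries 6.8 and 5.11]{Bro}}]\label{thm:Brookfield}
Every finitely generated refinement monoid is primely generated. Every primely generated refinement monoid satisfies {\rm (T1)}.
\end{theor}

For $c\in M$, set
$$A(c)=\{x\in M: x\ll c\}.$$
It is immediate that $A(c)$ is an order-ideal, that its elements are $\le c$, and that $c\le c'$ implies $A(c)\subseteq A(c')$. Hence $\ll$ is transitive, and $A(c)$ is contained in every order-ideal containing $c$. If $M$ is conical, then $A(0)=\{0\}$.

\begin{rema}\label{rem:idempotents}
If $u\ll u$, then $u\equiv e$ for an idempotent $e$: write $2u+z=u$ and take $e=u+z$. If $e$ is an idempotent and $e\le c$, then $c+e=c$.
\end{rema}

For primely generated monoids, part (2) of the next lemma is \cite[Lemma 2.1]{APW}.

\begin{lem}\label{lem:T2}
Let $M$ be a refinement monoid satisfying {\rm (T2)}, and let $a,b,c\in M$.
\begin{enumerate}
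\item $A(a+b)=A(a)+A(b)$.
\item If $a+c=b+c$, then there are $s,t\in M$ with $a+s=b+t$ and $c+s=c+t=c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inclusion $\supseteq$ is clear. Let $x+a+b\le a+b$. By (T2), $x+a\le a+y$ for some $y\ll b$. By (T2) again, $x\le y+y'$ for some $y'\ll a$. Now use Riesz decomposition.

(2) By refinement, we can write
$$a=d+a_1,\qquad b=d+b_1,\qquad c=a_1+c_1=b_1+c_1 .$$
Applying (T2) and Riesz decomposition to the last equality, we get $a_1=d'+a_2$ and $b_1=d'+b_2$ with $a_2\ll c_1$. Put $c_2=d'+c_1$, so that $c=a_2+c_2=b_2+c_2$. Since $a_2\ll c_2$, we have $c\le c_2$, and therefore $c+b_2\le c_2+b_2=c$. Also $c+a_2=c_2+b_2+a_2=c+b_2$. Choose $z$ with $c+b_2+z=c$. Then $s=b_2+z$ and $t=a_2+z$ are as required.
\end{proof}

\begin{prop}\label{prop:necessity}
Primely generated refinement monoids and tame refinement monoids satisfy {\rm (T1)}, {\rm (T2)} and {\rm (T3)}.
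\end{prop}

\begin{proof}
Let $M$ be a primely generated refinement monoid. Condition (T1) holds by Theorem \ref{thm:Brookfield}.

Condition (T2) is also due to Brookfield \cite[Corollary 4.2]{Bro}; we recall the argument. If (T2) holds for $c$ and for $c'$, with arbitrary $a,b$, then it holds for $c+c'$. So assume that $c$ is prime and $a+z+c=b+c$. Refine this as $a+z=d+a_1$, $b=d+b_1$, $c=a_1+c_1=b_1+c_1$. If $c\le c_1$, then $a_1\ll c$ and $a\le b+a_1$. Otherwise $c\le b_1$, and $a\le d+c\le b$.

To prove (T3), let $2a\le a+b$. By (T2) and Riesz decomposition, $a=b'+t$ with $b'\le b$ and $t\ll a$. Write $t=p_1+\dots+p_n$ with all $p_i$ prime. By Lemma \ref{lem:T2}(1),
$$p_i\in A(a)=A(b')+A(p_1)+\dots+A(p_n).$$
As $p_i$ is prime, either $p_i\ll b'$ or $p_i\ll p_j$ for some $j$. Repeating this and using transitivity, we see that either $p_i\ll b'$, or $p_i\ll p_j$ for some $j$ such that $p_j\ll p_j$. Let $u$ be the sum of those $p_j$ for which $p_j\ll p_j$. Then $u\ll u$, so $u\equiv e$ for an idempotent $e\le a$. All the $p_i$ lie in $A(b'+e)$, hence so does $t$. Thus $a\le b'+e+t\le b'+e\le b+e$.

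Finally, each of the three conditions asserts that every solution of one finite system of equations extends to a solution of a second finite system; for (T1) there is one such assertion for each $n$. Conditions of this form pass to direct limits. So they hold in tame monoids, by Theorem \ref{thm:Brookfield}.
\end{proof}

\section{Absorption monoids}\label{sect:absorption}

In this section we introduce the finitely generated monoids which will serve as building blocks. We denote by $F(X)$ the free commutative monoid on a set $X$, and by $\supp a$ the set of generators occurring in $a\in F(X)$.

\begin{defi}
An \emph{absorption monoid} is a monoid $F(X)/{\sim}$, where $\sim$ is the congruence generated by a set of pairs of the form $(p,p+x)$, with $p\in X$ and $x\in F(X)$.
\end{defi}

The next proof is a simple instance of the confluence method used for graph monoids in \cite[Section 4]{AMP} and for adaptable separated graphs in \cite{ABP1}.

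\begin{prop}\label{prop:absorption}
Every absorption monoid is a conical refinement monoid.
\end{prop}

\begin{proof}
Write $a\to a+x$ if $(p,p+x)$ is a defining pair and $p\in\supp a$. Let $\Rightarrow$ be the reflexive and transitive closure of $\to$. It is invariant under translation, and $a\Rightarrow b$ implies $a\le b$ in $F(X)$. If $a\Rightarrow a+x$ and $a\Rightarrow a+y$, then by translation $a+x\Rightarrow a+x+y$ and $a+y\Rightarrow a+x+y$. It follows that having a common $\Rightarrow$-successor is a congruence, which therefore coincides with $\sim$. In particular the class of $0$ is $\{0\}$, and the quotient is conical.

If $a_1+a_2\Rightarrow b$, then $b=b_1+b_2$ with $a_i\Rightarrow b_i$. For one step this holds because the generator $p$ occurs in $a_1$ or in $a_2$, and the general case follows by induction. Hence, if $a_1+a_2\sim a_1'+a_2'$, there is an equality $b_1+b_2=b_1'+b_2'$ in $F(X)$ with $b_i\sim a_i$ and $b_i'\sim a_i'$. A refinement of this equality in $F(X)$ gives the required refinement in the quotient.
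\end{proof}

By R\'edei's theorem \cite{Fre}, every congruence on $F(X)$, for $X$ finite, is finitely generated. Thus finitely generated monoids are finitely presented, and we have the following standard criterion (compare \cite[Lemma 4.1]{GPW} and \cite[Theorem 2.6]{AG}).

\begin{lem}\label{lem:criterion}
Let $\mathcal C$ be a class of finitely generated monoids. A monoid $M$ is a direct limit of members of $\mathcal C$ if and only if every homomorphism from a finitely generated monoid to $M$ factors through a member of $\mathcal C$.
\end{lem}

\begin{proof}
A homomorphism from a finitely presented monoid to a direct limit factors through one of the terms. Conversely, $M$ is the colimit of the filtered category of homomorphisms $B\to M$ with $B$ finitely generated. The hypothesis says that those with $B\in\mathcal C$ form a cofinal, and hence filtered, full subcategory. A filtered colimit can be rewritten as a direct limit \cite[Theorem 1.5]{AR}.
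\end{proof}

\begin{defi}
A \emph{chart} of a monoid $M$ is a homomorphism $\varphi\colon F(X)\to M$ with $X$ finite. Its \emph{kernel} is the congruence $\ker\varphi=\{(a,b):\varphi(a)=\varphi(b)\}$. A \emph{subdivision} of $\varphi$ is a pair $(\psi,\varphi')$, where $\varphi'\colon F(Y)\to M$ is a chart and $\psi\colon F(X)\to F(Y)$ is a homomorphism with $\varphi'\psi=\varphi$.

An \emph{absorption relation} of $\varphi$ is a pair $(c,c+x)\in\ker\varphi$. It is \emph{elementary} if $c\in X$. We denote by $\approx_\varphi$ the congruence generated by all the absorption relations of $\varphi$, and by $\sim_\varphi$ the one generated by the elementary ones.
\end{defi}

Subdivisions can be composed. If $(\psi,\varphi')$ is a subdivision of $\varphi$, then $\psi$ sends absorption relations to absorption relations, so it sends $\approx_\varphi$ into $\approx_{\varphi'}$. It need not preserve elementary relations. Our goal is to find, for each chart $\varphi$, a subdivision such that $\psi$ sends $\ker\varphi$ into $\sim_{\varphi'}$.

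\section{Reduction to absorption relations}\label{sect:reduction}

In this section we reach that goal with $\approx_{\varphi'}$ in place of $\sim_{\varphi'}$. We do so by applying the following theorem to suitable subquotients.

\begin{theor}[\cite{Gri, EHS}]\label{thm:EHS}
Every cancellative conical refinement monoid satisfying {\rm (T1)} is a direct limit of finitely generated free commutative monoids.
\end{theor}

\begin{lem}\label{lem:subquotient}
Let $M$ be a refinement monoid satisfying {\rm (T1)} and {\rm (T2)}. Let $w\in M$, let $I$ be the order-ideal generated by $w$, and let $J=A(w)$. Then $I/J$ is a cancellative conical refinement monoid satisfying {\rm (T1)}.
\end{lem}

\begin{proof}
Only cancellation and (T1) need proof. Let $a,b,c\in I$ and $a+s+c=b+t+c$, with $s,t\in J$. By Lemma \ref{lem:T2}(2), $a+s+s'=b+t+t'$ for some $s',t'\in A(c)$. Since $c\le nw$ for some $n\ge1$, Lemma \ref{lem:T2}(1) gives $A(c)\subseteq A(nw)=J$. So $a\equiv_J b$.

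If $na\le nb$ holds modulo $J$, then $na\le nb+t\le n(b+t)$ for some $t\in J$. Hence $a\le b+t$, and $a\le b$ holds modulo $J$.
\end{proof}

\begin{lem}\label{lem:lifting}
Let $J$ be an order-ideal of a refinement monoid $M$. Suppose that $x_i\equiv_J\sum_{j=1}^k n_{ij}u_j$ for $i=1,\dots,m$, where the $n_{ij}$ are non-negative integers. Then there are $u_j'\in M$ and $r_i\in J$ such that $x_i=\sum_{j=1}^k n_{ij}u_j'+r_i$ for all $i$.
\end{lem}

\begin{proof}
Call $u'$ a \emph{reduction} of $u$ if $u\in u'+J$. This relation is transitive. Two reductions of $u$ have a common reduction, as one sees by refining an equality $u'+r'=u''+r''$ with $r',r''\in J$. The same then holds for finitely many reductions.

Write $x_i+s_i=\sum_j n_{ij}u_j+t_i$ with $s_i,t_i\in J$. Refine this equality, counting each of the $n_{ij}$ copies of $u_j$ as a separate term. We get
$$x_i=\sum_{j=1}^k\sum_{l=1}^{n_{ij}}u_{ijl}+t_i',$$
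where $t_i'\in J$ and each $u_{ijl}$ is a reduction of $u_j$. Take for $u_j'$ a common reduction of $u_j$ and all the $u_{ijl}$.
\end{proof}

\begin{prop}\label{prop:stage1}
Let $M$ be a refinement monoid satisfying {\rm (T1)} and {\rm (T2)}, and let $\varphi\colon F(X)\to M$ be a chart. Then there are a subdivision $(\psi,\varphi')$ of $\varphi$ and finitely many absorption relations of $\varphi'$ such that $\psi$ sends $\ker\varphi$ into the congruence they generate.
\end{prop}

\begin{proof}
The congruence $\ker\varphi$ is finitely generated, and the congruences $\approx$ are preserved by subdivisions. So, treating the generators of $\ker\varphi$ in succession, it suffices to take one pair $(a,b)\in\ker\varphi$ and to find a subdivision with $\psi(a)\approx_{\varphi'}\psi(b)$.

Let $w=\varphi(a)=\varphi(b)$, let $I$ and $J$ be as in Lemma \ref{lem:subquotient}, and let $X_0=\supp(a+b)$. Then $\varphi(X_0)\subseteq I$. By Lemma \ref{lem:subquotient}, Theorem \ref{thm:EHS} and Lemma \ref{lem:criterion}, the induced map $F(X_0)\to I/J$ factors through a homomorphism $\psi_0\colon F(X_0)\to F(V)$, where $V$ is finite and $\psi_0(a)=\psi_0(b)$. Denote this common value by $h$. By Lemma \ref{lem:lifting}, there are a homomorphism $\theta\colon F(V)\to M$ and elements $r_p\in J$ such that
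$$\varphi(p)=\theta\psi_0(p)+r_p\qquad(p\in X_0).$$

Let $Y=V\sqcup X\sqcup\{z\}$, and let $\varphi'$ agree with $\theta$ on $V$. For $p\in X_0$, put $\psi(p)=\psi_0(p)+p$ and $\varphi'(p)=r_p$. For $p\in X\setminus X_0$, put $\psi(p)=p$ and $\varphi'(p)=\varphi(p)$. Then $\varphi'\psi=\varphi$, and
$$\psi(a)=h+a,\qquad\psi(b)=h+b,\qquad\varphi'(a),\varphi'(b)\in J .$$
Moreover $w+\varphi'(a)=\varphi'(h+b+a)=w+\varphi'(b)$. Since $\varphi'(a)\ll w$, we can define $\varphi'(z)$ so that
$$w+\varphi'(a)+\varphi'(z)=w+\varphi'(b)+\varphi'(z)=w .$$
Now $(h+a,\,h+a+b+z)$ and $(h+b,\,h+b+a+z)$ are absorption relations of $\varphi'$. Therefore $\psi(a)\approx_{\varphi'}\psi(b)$.
\end{proof}

\section{Elementary relations and tameness}\label{sect:tameness}

In this section we pass from absorption relations to elementary ones, and we prove parts (1) and (2) of Theorem \ref{thm:main}. The key step is the following lemma, the only place where (T3) is needed. As in Pudl\'ak's treatment of distributive semilattices \cite{Pud}, the argument is organized by a finite lattice of order-ideals.

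\begin{lem}\label{lem:splitting}
Let $M$ be a conical refinement monoid satisfying {\rm (T2)} and {\rm (T3)}, and let $x_1,\dots,x_n\in M$. For $S\subseteq\{1,\dots,n\}$, put $x_S=\sum_{k\in S}x_k$. Then there are finite, possibly empty, lists $L_1,\dots,L_n$ of elements of $M$ such that $x_i$ is the sum of $L_i$, and every entry $u$ of every list has the following property:
\begin{enumerate}
\item[$(*)$] whenever $u\ll x_S$, there are $k\in S$ and $v\in L_k$ with $u\ll v$.
\end{enumerate}
\end{lem}

\begin{proof}
For $T\subseteq\{1,\dots,n\}$, let $Q_T=\bigcap_{k\in T}A(x_k)$, with $Q_\emptyset=M$. Enumerate these subsets as $T_1,\dots,T_N$ in order of non-decreasing cardinality, and consider the order-ideals
$$J_l=Q_{T_l}+\dots+Q_{T_N}\quad(1\le l\le N),\qquad J_{N+1}=\{0\}.$$
We first observe that
\begin{equation}\label{eq:meet}
u\in Q_{T_l}\setminus J_{l+1}\ \text{ and }\ u\ll x_S\quad\Longrightarrow\quad S\cap T_l\ne\emptyset .
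\end{equation}
Indeed, $S\neq\emptyset$ because $u\ne0$. By Lemma \ref{lem:T2}(1), $u=\sum_{k\in S}u_k$ with $u_k\ll x_k$, and so $u_k\in Q_{T_l\cup\{k\}}$. If $S\cap T_l$ were empty, all the sets $T_l\cup\{k\}$ would come after $T_l$, and $u$ would belong to $J_{l+1}$.

We show by induction on $l=1,\dots,N+1$ that there are lists $L_i$, all of whose entries satisfy $(*)$, such that
$$x_i=f_i+r_i,\qquad\text{where $f_i$ is the sum of $L_i$ and $r_i\in J_l$}.$$
For $l=1$ we take empty lists, since $J_1=M$. The case $l=N+1$ is the lemma. In the inductive step we only append entries, and this preserves $(*)$ for the old entries. Assume the statement for some $l\le N$, and write $T=T_l$ and $J=J_{l+1}$. Since $J_l=Q_T+J$, we have
$$x_i=f_i+q_i+r_i',\qquad q_i\in Q_T,\quad r_i'\in J .$$

\emph{Step 1: we enlarge the lists, keeping $(*)$ and the displayed equalities, so that}
\begin{equation}\label{eq:cover}
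Q_T\subseteq J+\sum_{v\in L_k}A(v)\qquad\text{for all }k\in T .
\end{equation}
Fix $k\in T$ and put $y_k=f_k+r_k'$. Then $q_k\in A(x_k)=A(q_k)+A(y_k)$, say $q_k=q'+q''$ with $q'\ll q_k$ and $q''\ll y_k$. Hence $2q_k\le q_k+q''$. By (T3), there is an idempotent $e_k\le q_k$ with $q_k\le q''+e_k$. Consequently
$$x_k=q_k+y_k\le e_k+q''+y_k\le e_k+y_k .$$
The element $e=\sum_{k\in T}e_k$ is an idempotent and lies in $Q_T$. By Lemma \ref{lem:T2}(1) and the inclusion $A(r_k')\subseteq J$,
$$Q_T\subseteq A(x_k)\subseteq A(e+f_k+r_k')\subseteq A(e)+J+\sum_{v\in L_k}A(v)\qquad(k\in T).$$
If $e\in J$, then $A(e)\subseteq J$ and \eqref{eq:cover} already holds.

If $e\notin J$, we append $e$ to $L_k$ for every $k\in T$, which gives \eqref{eq:cover}. For these $k$ we have $e\le x_k$, so $x_k+e=x_k$, and the equality $x_k=f_k+q_k+r_k'$ remains true for the new $f_k$. It remains to check $(*)$ for $e$. If $e\ll x_S$, then \eqref{eq:meet} provides $k\in S\cap T$, and we have $e\in L_k$ and $e\ll e$.

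\emph{Step 2: we distribute the elements $q_i$.} Every summand of $q_i$ lies in $Q_T$. We go through the indices $k\in T$ one at a time, and at each of them we use \eqref{eq:cover} to split all the summands of $q_i$ obtained so far. Membership in $J$ or in some $A(v)$ is inherited by summands. So we end with a decomposition
$$q_i=j_i+u_{i1}+\dots+u_{im_i},$$
where $j_i\in J$, and each $u=u_{is}$ lies in $Q_T\setminus J$ and has the property that, for every $k\in T$, there is $v\in L_k$ with $u\ll v$. (All summands lying in $J$ have been collected in $j_i$.) By \eqref{eq:meet}, every such $u$ satisfies $(*)$. Append $u_{i1},\dots,u_{im_i}$ to $L_i$, and take $r_i'+j_i\in J$ as the new remainder. This completes the induction.
\end{proof}

Once the generators have been split in this way, it suffices to adjoin further generators. The last step of the next proof is a variant of an argument of Dobbertin \cite{Dob}, also used in \cite[Section 2]{AP}.

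\begin{lem}\label{lem:elementary}
Let $M$ be a refinement monoid satisfying {\rm (T2)}, and let $(c,c+x)$ be an absorption relation of a chart $\varphi\colon F(Z)\to M$. Assume that for each $g\in\supp x$ there is $p\in\supp c$ with $\varphi(g)\ll\varphi(p)$. Then $\varphi$ extends to a chart $\varphi'\colon F(Z')\to M$, with $Z\subseteq Z'$, such that $c\sim_{\varphi'}c+x$.
\end{lem}

\begin{proof}
For $m\in M$, the symbol $[m]$ will denote a new generator with $\varphi'([m])=m$. Only finitely many of these will be used, and $Z'$ consists of them together with $Z$. We write $\sim$ for $\sim_{\varphi'}$. For a generator $p$ and elements $y,y'$ of the free monoid, we have
\begin{equation}\label{eq:exchange}
\varphi'(y)=\varphi'(y')\ll\varphi'(p)\quad\Longrightarrow\quad p+y\sim p+y' .
\end{equation}
Indeed, choose $z\in M$ with $\varphi'(p+y)+z=\varphi'(p)$. Then $p\sim p+y+[z]$ and $p\sim p+y'+[z]$, so both $p+y$ and $p+y'$ are congruent to $p+y+y'+[z]$.

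If $c=0$, then $x=0$ and there is nothing to prove. So let $c=p_1+\dots+p_n$ with $p_i\in Z$ and $n\ge1$, and put $m_i=\varphi(p_i)$. Applying Lemma \ref{lem:T2}(2) $n$ times to the equality $\varphi(x)+\sum_i m_i=\sum_i m_i$, we obtain $s_i,t_i\in M$ such that
$$m_i+s_i=m_i+t_i=m_i,\qquad\varphi(x)+\sum_i s_i=\sum_i t_i .$$
Let $y=x+\sum_i[s_i]$ and $y'=\sum_i[t_i]$. Then $c+x\sim c+y$ and $c\sim c+y'$.

Write $y=\sum_j g_j$ and $y'=\sum_l h_l$ as sums of generators. Each $\varphi'(g_j)$ and each $\varphi'(h_l)$ lies in some $A(m_i)$. Since $\varphi'(y)=\varphi'(y')$, refinement gives $z_{jl}\in M$ with $\varphi'(g_j)=\sum_l z_{jl}$ and $\varphi'(h_l)=\sum_j z_{jl}$. By \eqref{eq:exchange},
$$c+g_j\sim c+\sum_l[z_{jl}],\qquad c+h_l\sim c+\sum_j[z_{jl}] .$$
Replacing the generators one at a time, we get $c+y\sim c+\sum_{j,l}[z_{jl}]\sim c+y'$. Hence $c+x\sim c$.
\end{proof}

We can now prove sufficiency in the conical case.

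\begin{theor}\label{thm:conical}
A conical refinement monoid satisfying {\rm (T1)}, {\rm (T2)} and {\rm (T3)} is a direct limit of absorption monoids on finitely many generators.
\end{theor}

\begin{proof}
Let $M$ be such a monoid, and let $\varphi\colon F(X)\to M$ be a chart. By Lemma \ref{lem:criterion}, it suffices to factor the induced map $F(X)/\ker\varphi\to M$ through an absorption monoid on finitely many generators.

Proposition \ref{prop:stage1} gives a subdivision $(\psi_1,\varphi_1)$ of $\varphi$, with $\varphi_1\colon F(Y)\to M$, and absorption relations $(c_k,c_k+x_k)$ of $\varphi_1$, for $k=1,\dots,r$, such that $\psi_1$ sends $\ker\varphi$ into the congruence they generate.

Apply Lemma \ref{lem:splitting} to the family $(\varphi_1(y))_{y\in Y}$, obtaining lists $(L_y)_{y\in Y}$. Let $Z$ have one generator for each position in each list, and let $\varphi_2\colon F(Z)\to M$ send it to the corresponding entry. Let $\psi_2(y)$ be the sum of the generators coming from $L_y$. Then $(\psi_2,\varphi_2)$ is a subdivision of $\varphi_1$.

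Fix $k$, and let $g\in\supp\psi_2(x_k)$. By Lemma \ref{lem:T2}(1),
$$\varphi_2(g)\le\varphi_1(x_k)\in A(\varphi_1(c_k))=A\Big(\sum_{y\in\supp c_k}\varphi_1(y)\Big).$$
So $(*)$ provides $p\in\supp\psi_2(c_k)$ with $\varphi_2(g)\ll\varphi_2(p)$. Thus Lemma \ref{lem:elementary} applies to each of the relations $(\psi_2(c_k),\psi_2(c_k)+\psi_2(x_k))$. Adjoining generators preserves elementary relations, so there is a single chart $\varphi_3\colon F(Z')\to M$ extending $\varphi_2$ such that all $r$ of these pairs belong to $\sim_{\varphi_3}$.

Therefore $\psi_2\psi_1$ sends $\ker\varphi$ into $\sim_{\varphi_3}$, and we obtain the desired factorization
$$F(X)/\ker\varphi\longrightarrow F(Z')/{\sim_{\varphi_3}}\longrightarrow M.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Direct limits of conical refinement monoids are conical refinement monoids. So part (2) follows from Propositions \ref{prop:necessity} and \ref{prop:absorption} and Theorem \ref{thm:conical}. These results also give part (1), except for sufficiency when $M$ is not conical.

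Let $M$ be any refinement monoid satisfying (T1)--(T3), and let $M'=M\sqcup\{o\}$ be obtained by adjoining a new neutral element. Then $M'$ is a conical refinement monoid. Its pre-order extends that of $M$, and $o$ is strictly below all the other elements. So (T1) holds in $M'$. Condition (T2) is trivial for $c=o$, and (T3) is trivial for $a=o$. In the remaining cases both follow from the same conditions in $M$, after replacing $o$ by the neutral element $0$ of $M$.

Thus $M'=\varinjlim N_i$, where the $N_i$ are finitely generated refinement monoids. Passing to a cofinal set of indices, we can lift the idempotent $0\in M'$ to a compatible family of idempotents $e_i\in N_i$. Each $e_i+N_i$ is a finitely generated monoid with neutral element $e_i$. It has refinement, because we can add $e_i$ to the entries of a refinement taken in $N_i$. Finally, $M=0+M'=\varinjlim\,(e_i+N_i)$.
\end{proof}

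\section{Consequences and examples}\label{sect:consequences}

In this section we give some applications, and then show that no condition can be omitted from Theorem \ref{thm:main}(1). First, Proposition \ref{prop:necessity} and Theorem \ref{thm:main}(1) show again that primely generated refinement monoids are tame. Next, we obtain the converse of \cite[Theorem 2.11]{AG}, which states that the antisymmetrization of a tame monoid is tame.

\begin{corol}
A refinement monoid $M$ is tame if and only if $\ol M$ is a tame refinement monoid.
\end{corol}

\begin{proof}
Suppose that $\ol M$ is tame. Since $x\le y$ in $M$ if and only if $\ol x\le\ol y$ in $\ol M$, conditions (T1) and (T2) pass from $\ol M$ to $M$. So does (T3), because idempotents of $\ol M$ lift to idempotents of $M$ by Remark \ref{rem:idempotents}.
\end{proof}

\begin{corol}\label{cor:products}
The class of tame refinement monoids is first-order axiomatizable. It is closed under arbitrary direct products and reduced products.
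\end{corol}

\begin{proof}
Refinement and (T1)--(T3) have the form described at the end of the proof of Proposition \ref{prop:necessity}. Sentences of this form are preserved by products and reduced products.
\end{proof}

In particular, the factorizations in Lemma \ref{lem:criterion} can be chosen independently of the target.

\begin{corol}
For every finitely generated monoid $B$ there are a finitely generated refinement monoid $N$ and a homomorphism $\eta\colon B\to N$ such that every homomorphism from $B$ to a tame refinement monoid factors through $\eta$.
\end{corol}

\begin{proof}
Let $(\eta_i\colon B\to N_i)_i$ be a set of representatives, up to isomorphism, of the homomorphisms from $B$ to finitely generated refinement monoids. By Corollary \ref{cor:products} and Lemma \ref{lem:criterion}, the diagonal map $B\to\prod_iN_i$ factors through some $\eta\colon B\to N$ of the required kind. Every homomorphism from $B$ to a tame monoid factors through some $\eta_i$, and hence through $\eta$.
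\end{proof}

\begin{corol}\label{cor:idempotent}
Let $M$ be an unperforated refinement monoid. Assume that whenever $a+c\le b+c$ there is an idempotent $e\le c$ with $a\le b+e$. Then $M$ is tame.
\end{corol}

\begin{proof}
Since $e+c=c$, condition (T2) holds. Taking $c=a$ gives (T3).
\end{proof}

\begin{rema}
Corollary \ref{cor:idempotent} applies to every \emph{regular} refinement monoid, that is, one in which $2x\le x$ for all $x$. Such a monoid is unperforated because $nx\equiv x$, and we can take $e\equiv c$. This recovers \cite[Theorem 4.4]{PW}.

The corollary also applies to any unperforated refinement monoid in which each element is the sum of a cancellable element and an idempotent. An example is the monoid $V(R)$ of finitely generated projective modules over a right self-injective regular ring $R$. Here the two summands are the directly finite part and the purely infinite part; see \cite[Chapters 9 and 10]{Goo}. So these monoids are tame.
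\end{rema}

We turn to Theorem \ref{thm:main}(3). Let $S$ be a refinement monoid. Let $Y$ be a commutative semigroup in which every equality $y_1+y_2=y_1'+y_2'$ has a refinement with all four entries in $Y$. Adjoining a neutral element to $Y\times S$ gives a conical refinement monoid
$$M(Y,S)=(Y\times S)\sqcup\{0\}.$$
In it, $(y,s)\le(y',s')$ if and only if either the two pairs are equal, or $y'\in y+Y$ and $s\le s'$. We may take $Y=\Q_{>0}$, with refinement entries $y_iy_j'/(y_1+y_2)$.

\begin{exam}\label{ex:T1}
\emph{Only {\rm (T1)} fails.} Let $\ell$ be a prime number, and let $M=M(\Q_{>0},\Z/\ell\Z)$. This monoid is cancellative, so (T2) and (T3) hold with $x=e=0$. We have $\ell(1,0)=\ell(1,1)$ but $(1,0)\not\le(1,1)$, so (T1) fails for $n=\ell$. The description of the pre-order shows that (T1) holds for every $n$ prime to $\ell$.
\end{exam}

\begin{exam}\label{ex:T2}
\emph{Only {\rm (T2)} fails.} Let $S=\langle p,q\mid q=q+p\rangle$. This absorption monoid is the chain $0<p<2p<\dots<q<2q<\cdots$. In it, $s'<s$ implies $ns'<ns$ and $s+s'<2s$. Also, $s<s'$ implies $2s\ne s+s'$. It follows from the description of the pre-order that $M=M(\Q_{>0},S)$ satisfies (T1), and satisfies (T3) with $e=0$. On the other hand,
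$$(1,p)+(1,q)=(1,0)+(1,q),\qquad A((1,q))=\{0\},\qquad(1,p)\not\le(1,0).$$
So (T2) fails.
\end{exam}

\begin{exam}\label{ex:T3}
\emph{Only {\rm (T3)} fails.} Consider the absorption monoid
$$Y_0=\langle y_1,y_2,\ldots\mid y_m=y_m+y_{m+1}\ (m\ge1)\rangle .$$
It is a direct limit of the absorption monoids on $y_1,\dots,y_m$, so it is tame. Its nonzero elements are the distinct elements $ky_m$, for $k,m\ge1$, and $ky_m+k'y_{m'}=ky_m$ when $m<m'$. Let $Y=Y_0\setminus\{0\}$. Any finitely many elements of $Y$ are unchanged by adding $y_N$, for $N$ large. Hence refinements can be taken with entries in $Y$, and $y\le y'$ implies $y'\in y+Y$ for $y,y'\in Y$.

Let $S=\{0,\infty\}$, with $2\infty=\infty$, and let $M=M(Y,S)$. Then $M$ is a submonoid of the tame monoid $Y_0\times S$, and its pre-order is the induced one. So $M$ satisfies (T1). It also satisfies (T2): if $c\ne0$ and $x$ is a solution in $Y_0\times S$, then $x+(y_N,0)$ is a solution in $M$ for $N$ large. However, the elements $a=(y_2,\infty)$ and $b=(y_1,0)$ satisfy
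$$2a\le(y_1,\infty)=a+b,\qquad a\not\le b,$$
and $0$ is the only idempotent of $M$. So (T3) fails.
\end{exam}

Examples \ref{ex:T1}--\ref{ex:T3} complete the proof of Theorem \ref{thm:main}. The first of them also shows that infinitely many axioms are unavoidable.

\begin{corol}
The class of tame refinement monoids is not finitely axiomatizable.
\end{corol}

\begin{proof}
Otherwise, by the compactness theorem, it would be defined within refinement monoids by (T2), (T3) and the instances of (T1) with $n\le N$, for some $N$. Example \ref{ex:T1} with $\ell>N$ satisfies these conditions and is wild.
\end{proof}

\end{document}
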